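\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\prd}{prd}
\newcommand{\h}{{\mathrm{H}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\kk}{{\mathbf{k}}}
\newcommand{\OI}{{\mathbf{OI}}}
\newcommand{\FI}{{\mathbf{FI}}}

\title{A short proof of the regularity bound for OI-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gan and Li proved that an $\OI$-module generated in degrees at most $d$ and related in degrees at most $r \geqslant d$ has Castelnuovo-Mumford regularity at most $2^{2^d} r$. We give a short, self-contained proof, based on an explicit map from one shift of the module back to the preceding shift. The proof yields the stronger bound $2^{d+1} r$, and examples show that exponential growth in $d$ is unavoidable.
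\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Stable ranges in representation stability are often obtained by bounding all the syzygies of a module in terms of its generators and relations. The model is the linear bound of Church and Ellenberg \cite{ce} for the regularity of $\FI$-modules. For the category $\OI$ of finite ordered sets, finitely generated modules over a Noetherian ring are Noetherian \cite{ss} and have finite regularity \cite{gl1}. The first explicit bound, valid over every commutative ring, is due to Gan and Li \cite[Theorem 4]{gl2}. It is doubly exponential in the generation degree, and they left open whether it can be substantially improved. We know of no later proof or improvement.

The argument of \cite{gl2} divides a shift of the module into a submodule and a quotient. The quotient is controlled by a combinatorial description of its relations. The relations of the submodule are then estimated through the regularity of the quotient. Thus the induction hypothesis is applied to its own output, which leads to a nested recursion.

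The purpose of this paper is to replace these steps by one observation: after sufficiently many shifts, there is a map going back from the next shift, compatible with the original module. With this map in hand, the inductive step takes a few lines and uses the induction hypothesis once.

\subsection{Notations}
We keep the conventions of \cite{gl2}. The objects of $\OI$ are the sets $[n] = \{1, \ldots, n\}$ for $n \geqslant 0$, and the morphisms are the strictly increasing maps. All maps between such sets will be morphisms of $\OI$. We write $\id_n$ for the identity of $[n]$, and $o_n$ for the empty map $[0] \to [n]$.

Throughout, $\kk$ is a commutative ring, and an $\OI$-module is a functor $V \colon [n] \mapsto V_n$ from $\OI$ to $\kk$-modules. The projective module $M(m)$ has as basis in degree $n$ the maps $[m] \to [n]$. A direct sum of modules $M(m)$ is called \emph{free}.

Let $\h_0(V)_n$ be the quotient of $V_n$ by the images of all maps $[n-1] \to [n]$, and let $\h_i$ be the left derived functors of $\h_0$. Let $t_i(V)$ be the supremum of the degrees in which $\h_i(V)$ is nonzero, or $-1$ if there are none. Put
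\[ \prd(V) = \max\{t_0(V), \, t_1(V)\}, \qquad \reg(V) = \sup_{i \geqslant 0} \, (t_i(V) - i). \]
Thus, for $c \geqslant -1$, the inequality $\reg(V) \leqslant c$ means that $\h_i(V)_n = 0$ whenever $n - i > c$. The module $V$ is \emph{presented in finite degrees} if $\prd(V) < \infty$.

\subsection{Concatenation and shift functors}
Placing $\alpha \colon [k] \to [m]$ to the left of $\gamma \colon [\ell] \to [n]$ gives their \emph{concatenation}
\[ \alpha \star \gamma \colon [k+\ell] \to [m+n], \]
which sends $h \leqslant k$ to $\alpha(h)$ and sends $k + h$ to $m + \gamma(h)$. Every map into $[m+n]$ is uniquely the concatenation of a map into $[m]$ and a map into $[n]$. Moreover,
\[ (\beta \star \delta)(\alpha \star \gamma) = \beta\alpha \star \delta\gamma \]
whenever the right side is defined. We extend composition and concatenation bilinearly.

The $k$-th \emph{shift} $\Sigma^k V$ is given by $(\Sigma^k V)_n = V_{k+n}$, with a map $\gamma$ acting as $\id_k \star \gamma$. The maps $o_k \star \id_n$ define a natural homomorphism
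\[ \iota_k \colon V \to \Sigma^k V, \]
whose cokernel we call $\Delta_k V$. We abbreviate $\Sigma^1$ and $\iota_1$ to $\Sigma$ and $\iota$, and write $\kappa V$ for the kernel of $\iota$. The composite of $\iota_k$ with $\iota \colon \Sigma^k V \to \Sigma^{k+1} V$ is $\iota_{k+1}$.

\subsection{Main results}
For integers $r \geqslant d \geqslant -1$, set
\[ C(d,r) = (2^{d+1} - 1)(r - d + 1) - 1. \]

\begin{theorem} \label{regularity}
Let $V$ be a nonzero $\OI$-module. If $d = t_0(V)$ and $r = \prd(V)$ are finite, then $\reg(V) \leqslant C(d,r)$. In all cases,
\[ \reg(V) \leqslant 2^{t_0(V)+1} \prd(V) \leqslant 2^{2^{t_0(V)}} \prd(V). \]
\end{theorem}

The outer inequality is \cite[Theorem 4]{gl2}. The first bound is optimal up to a factor of two and an additive constant.

\begin{theorem} \label{lower bound}
Suppose that $\kk \neq 0$ and $r > d \geqslant 1$. Some $\OI$-module $V$ with $t_0(V) \leqslant d$ and $t_1(V) \leqslant r$ satisfies $\reg(V) \geqslant 2^d (r-d+1) - 3$.
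\end{theorem}

The proof in \cite{gl2} rests on the following shift theorem, \cite[Theorem 1]{gl2}. We do not need it, but it too has a short proof, which shows in addition that the map splits. Here $V_{\prec d}$ is the submodule of $V$ generated by the elements of degree less than $d$.

\begin{theorem} \label{shift}
Let $V$ be an $\OI$-module, let $d = t_0(V)$, and let $r \geqslant \prd(V)$ be a non-negative integer. Put $\overline{V} = \Sigma^r V / (\Sigma^r V)_{\prec d}$. Then $\iota \colon \overline{V} \to \Sigma \overline{V}$ is split injective. In particular, $\kappa \overline{V} = 0$.
\end{theorem}

We also recover the induction principle \cite[Theorem 2]{gl2} and sharpen the result on Hilbert functions \cite[Theorem 5]{gl2}. The results of that paper on filtrations and semi-induced modules are not treated here.

\subsection{Relation to earlier work}
The material of Section \ref{preliminaries} is known, and we prove it to keep the paper self-contained. Lemmas \ref{free} and \ref{type} are standard; compare \cite[Section 2]{gl2}. The long exact sequence in Lemma \ref{criterion} is the analogue of one for $\FI$-modules due to Church and to Gan (see \cite{gan, gt}), and we draw a regularity bound from it as in \cite[Section 3]{gan}. Induction on the generation degree by means of shifts and their cokernels is the strategy of \cite{gan, gl1, gl2}.

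The new ingredient is Section \ref{key section}. It uses signed combinations of tuples all of whose projections of a given size coincide. Ciardo and \v{Z}ivn\'y \cite{cz1, cz2} studied such tensors in connection with approximate graph colouring and named them \emph{crystals}. We borrow the name. Our crystals have to be supported on increasing tuples, and we construct them directly. The examples for Theorem \ref{lower bound} are modelled on Bennett's recursion for reversible computation \cite{bennett}, and they use a version of the concatenation product of G\"unt\"urk\"un and Snowden \cite{gs}.

\subsection{Organization}
Section \ref{preliminaries} contains three lemmas on shifts, and Section \ref{key section} constructs the backward map. The proof of Theorem \ref{regularity} is completed in Subsection \ref{main proof}. The rest of Section \ref{proofs} establishes the other results, and Section \ref{questions} poses a question.

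\section{Preliminaries} \label{preliminaries}

\begin{lemma} \label{free}
The module $\Sigma^k M(m)$ is the direct sum of $\iota_k M(m) \cong M(m)$ and a free module generated in degrees less than $m$.
\end{lemma}

\begin{proof}
Fix $\alpha \colon [\ell] \to [k]$ with $\ell \leqslant m$. The basis elements $\alpha \star \gamma$ span a copy of $M(m-\ell)$, and $\Sigma^k M(m)$ is the direct sum of these copies. The copy with $\ell = 0$ is the image of $\iota_k$.
\end{proof}

We say that $V$ has \emph{type $(d,r)$} if $V \cong F/W$, where $F$ is free and generated in degrees at most $d$, and $W$ is generated in degrees at most $r$. A module of type $(-1,r)$ is zero.

\begin{lemma} \label{type}
Let $r \geqslant d \geqslant 0$.
\begin{enumerate}[(a)]
\item A module $V$ has type $(d,r)$ if and only if $t_0(V) \leqslant d$ and $t_1(V) \leqslant r$.
\item In that case $\Sigma^k V$ has type $(d,r)$, and $\Delta_k V$ has type $(d-1,r-1)$.
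\end{enumerate}
\end{lemma}

\begin{proof}
(a) The condition $t_0(V) \leqslant d$ says that $V = F/W$ with $F$ free and generated in degrees at most $d$. The exact sequence $0 \to \h_1(V) \to \h_0(W) \to \h_0(F)$ then gives $t_1(V) \leqslant t_0(W) \leqslant \max\{d, \, t_1(V)\}$.

(b) Both functors are right exact and preserve direct sums. Apply them to a free presentation of $V$ and use Lemma \ref{free}.
\end{proof}

\begin{lemma} \label{criterion}
Let $X$ be an $\OI$-module and $c \geqslant -1$. If $\iota_* \colon \h_i(X)_n \to \h_i(\Sigma X)_n$ is surjective whenever $n - i > c$, then $\reg(X) \leqslant c+1$. In particular, $\reg(X) \leqslant \reg(\Sigma X) + 1$ for every $X$.
\end{lemma}

\begin{proof}
The module $\h_0(\Sigma X)_n$ is the quotient of $X_{n+1}$ by the images of all maps $[n] \to [n+1]$ other than $o_1 \star \id_n$. Hence there is a natural exact sequence
\[ \h_0(X)_n \xrightarrow{\iota_*} \h_0(\Sigma X)_n \to \h_0(X)_{n+1} \to 0. \]
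For free $X$ the first arrow is injective, because $\iota$ splits by Lemma \ref{free}. Since $\Sigma$ is exact and preserves free modules, a free resolution of an arbitrary $X$ gives a long exact sequence
\[ \cdots \to \h_i(X)_n \xrightarrow{\iota_*} \h_i(\Sigma X)_n \to \h_i(X)_{n+1} \to \h_{i-1}(X)_n \to \cdots. \]
For $n - i > c$, the hypothesis therefore yields injections
\[ \h_i(X)_{n+1} \hookrightarrow \h_{i-1}(X)_n \hookrightarrow \cdots \hookrightarrow \h_0(X)_{n-i+1} \hookrightarrow 0. \]
This proves the first assertion. For the second, take $c = \reg(\Sigma X)$ if this is finite.
\end{proof}

\section{A key proposition} \label{key section}

In this section $r \geqslant d \geqslant 0$, and
\[ N = N(d,r) = 2^d (r-d+1) - 1. \]
Note that $N(0,r) = r$, and that $N(d,r) = 2N(d-1,r-1) + 1$ for $d \geqslant 1$.

We would like to collapse $[N+1]$ into $[N]$. If repeated values were allowed, we could send every tuple to a constant tuple. A crystal is a substitute for the constant tuples.

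\begin{definition}
A \emph{$(d,r)$-crystal} in $[N]$ is a family of elements $c_m \in M(m)_N$, for $0 \leqslant m \leqslant r$, such that $c_0 = o_N$ and
\[ c_m \alpha = c_k \quad \mbox{for every } \alpha \colon [k] \to [m] \mbox{ with } k \leqslant d. \]
\end{definition}

For instance, with maps written as tuples, $c_1 = (2)$ and $c_2 = (1,2) + (2,3) - (1,3)$ give a $(1,2)$-crystal in $[3]$.

\begin{lemma} \label{crystal}
There is a $(d,r)$-crystal in $[N]$.
\end{lemma}

\begin{proof}
If $d = 0$, any maps $c_m \colon [m] \to [r]$ will do. Let $d \geqslant 1$. By induction there is a $(d-1,r-1)$-crystal $b_0, \ldots, b_{r-1}$ in $[N']$, where $N = N' + 1 + N'$. Put $c_0 = o_N$, and for $1 \leqslant m \leqslant r$ put
\[ c_m = \sum_{i=1}^{m} x_i - \sum_{i=1}^{m-1} y_i, \qquad x_i = b_{i-1} \star \id_1 \star b_{m-i}, \qquad y_i = b_i \star o_1 \star b_{m-i}. \]

Let $\alpha \colon [k] \to [m]$ with $k \leqslant d$. To compose $x_i$ or $y_i$ with $\alpha$, we cut $\alpha$ into three pieces and compose each factor with its piece. A factor $b_\ell$ whose piece has $j \leqslant d-1$ points becomes $b_j$. If $k = 0$, every $x_i$ and every $y_i$ becomes $o_N$, so $c_m \alpha = c_0$. If $k \geqslant 1$, there are three cases.
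\begin{enumerate}
\item Suppose $i > \alpha(k)$. Then $x_i \alpha = y_{i-1} \alpha$. In both, the first factor is $b_{i-1}$ composed with the whole of $\alpha$, and the rest is $o_1 \star b_0$.
\item Suppose $i < \alpha(k)$ and $i$ is not a value of $\alpha$. Then $x_i \alpha = y_i \alpha$. In both, the last factor is $b_{m-i}$ composed with the same piece, and the rest is $b_j \star o_1$, where $j \leqslant k-1$ is the number of values of $\alpha$ below $i$.
\item Suppose $i = \alpha(j)$. Then $x_i \alpha = b_{j-1} \star \id_1 \star b_{k-j}$. If $j < k$, then also $y_i \alpha = b_j \star o_1 \star b_{k-j}$.
\end{enumerate}
Each $x_i$ and each $y_i$ occurs exactly once in this list. In $c_m \alpha$ the terms in (1) and (2) cancel, and those in (3) give $c_k$.
\end{proof}

\begin{proposition} \label{key}
If $V$ has type $(d,r)$, there is a homomorphism
\[ \rho \colon \Sigma^{N+1} V \to \Sigma^N V \quad \mbox{with} \quad \rho \, \iota_{N+1} = \iota_N. \]
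\end{proposition}

\begin{proof}
Write $V = F/W$ as in the definition of type, and let $(c_m)$ be a $(d,r)$-crystal in $[N]$. Define $\rho \colon \Sigma^{N+1} F \to \Sigma^N F$ on each summand of $F$ by
\begin{equation} \label{rho}
\rho(\alpha \star \gamma) = c_k \star \gamma \quad \mbox{for } \alpha \colon [k] \to [N+1].
\end{equation}
This is a homomorphism because $\OI$ acts only on $\gamma$. It satisfies $\rho \, \iota_{N+1} = \iota_N$ because $c_0 = o_N$.

It remains to show that $\rho$ sends $\Sigma^{N+1} W$ into $\Sigma^N W$. The former is spanned by the elements $(\beta \star \delta) w$, where $w \in W_s$ with $s \leqslant r$, and where $\beta \colon [m] \to [N+1]$ and $\delta \colon [s-m] \to [n]$. So it suffices to prove that
\[ \rho\big((\beta \star \delta) w\big) = (c_m \star \delta) w \quad \mbox{for all } w \in F_s. \]
We may take $w$ to be a basis element $\alpha \star \gamma$, with $\alpha \colon [k] \to [m]$ and $k \leqslant d$. Then the left side is $c_k \star \delta\gamma$ and the right side is $c_m \alpha \star \delta\gamma$. These are equal.
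\end{proof}

\section{Proofs of Main Theorems} \label{proofs}

\subsection{A proof of Theorem \ref{regularity}} \label{main proof}

We show by induction on $d$ that a module $V$ of type $(d,r)$, with $r \geqslant d$, has regularity at most $C(d,r)$. For $d = -1$ we have $V = 0$ and $C(d,r) = -1$.

Let $d \geqslant 0$, put $c = C(d-1,r-1)$, and take $N$ and $\rho$ as in Proposition \ref{key}. The endomorphism $1 - \iota\rho$ of $\Sigma^{N+1} V$ vanishes on the image of $\iota_{N+1}$, so it factors through $\Delta_{N+1} V$. By Lemma \ref{type} and the induction hypothesis, $\reg(\Delta_{N+1} V) \leqslant c$. Hence
\[ \iota_* \rho_* = 1 \quad \mbox{on } \h_i(\Sigma^{N+1} V)_n \mbox{ whenever } n - i > c. \]
In particular, $\iota_*$ is surjective in this range. The first part of Lemma \ref{criterion} gives $\reg(\Sigma^N V) \leqslant c+1$, and $N$ applications of the second part give
\[ \reg(V) \leqslant c + 1 + N = C(d,r). \]

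By Lemma \ref{type}(a), this proves the first assertion of the theorem. The second is vacuous if $\prd(V) = \infty$. Otherwise it follows from $C(d,r) \leqslant 2^{d+1} r$, which is clear both for $d = 0$ and for $d \geqslant 1$, together with $d + 1 \leqslant 2^d$. \qed

\subsection{A proof of Theorem \ref{shift}}

We may assume that $V \neq 0$. Write $V = F/W$ as in the definition of type $(d,r)$, and let $P$ be the sum of the summands $M(d)$ of $F$. Let $\pi_k \colon \Sigma^k F \to P$ send a basis element $o_k \star \gamma$ of $\Sigma^k P$ to $\gamma$, and send all other basis elements to zero. By Lemma \ref{free} its kernel is $(\Sigma^k F)_{\prec d}$. Therefore
\[ \overline{V} = P / \pi_r(\Sigma^r W). \]

The module $\Sigma^k W$ is spanned by the elements $(\beta \star \delta) w$ with $w \in W_s$, $s \leqslant r$, $\beta \colon [m] \to [k]$ and $\delta \colon [s-m] \to [n]$. The image of such an element under $\pi_k$ depends on neither $k$ nor $\beta$. Indeed, it is obtained by keeping the terms of $w$ of the form $o_m \star \gamma$ that lie in $P$, and replacing each by $\delta\gamma$. Since $m \leqslant r$, a map $\beta$ exists for every $k \geqslant r$. Hence
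\[ \pi_{r+1}(\Sigma^{r+1} W) = \pi_r(\Sigma^r W). \]
As $\pi_{r+1} = \pi_1 \circ \Sigma\pi_r$, the map $\pi_1 \colon \Sigma P \to P$ descends to a map $\Sigma\overline{V} \to \overline{V}$. It is left inverse to $\iota$. \qed

\subsection{Hilbert functions and the induction principle}

Proposition \ref{key} has two further consequences.

\begin{corollary}
Let $\kk$ be a field and $r \geqslant d \geqslant -1$. Suppose that $V$ has type $(d,r)$ and that each $V_n$ is finite dimensional. Then, for $n \geqslant C(d,r)$, the function $\dim V_n$ agrees with a rational polynomial of degree at most $d$.
\end{corollary}

\begin{proof}
The case $d = -1$ is trivial. For $d \geqslant 0$, each of $\iota_N$ and $\iota_{N+1}$ factors through the other, so they have the same kernel. Thus
\[ \dim V_{N+n+1} - \dim V_{N+n} = \dim (\Delta_{N+1} V)_n - \dim (\Delta_N V)_n. \]
By induction, the right side is a rational polynomial of degree at most $d-1$ for $n \geqslant C(d-1,r-1) + 1$. Summing over $n$ gives the result.
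\end{proof}

\begin{corollary}
Let (P) be a property of $\OI$-modules presented in finite degrees. Assume that (P) holds for the zero module and is preserved by extensions. Assume also that $V$ has (P) whenever $\Sigma V$ does, and whenever $\kappa V = 0$ and $\Delta_1 V$ has (P). Then every $\OI$-module presented in finite degrees has (P).
\end{corollary}

\begin{proof}
We use induction on $d = t_0(V) \geqslant 0$. Let $r = \prd(V)$ and $X = \Sigma^N V$, and let $\varepsilon = \rho\iota \colon X \to X$. The coefficients of each $c_k$ add up to $1$, since $c_k o_k = c_0$. So \eqref{rho} shows that $\varepsilon$ is idempotent, and
\[ X = \varepsilon X \oplus (1-\varepsilon) X. \]
Since $\varepsilon \iota_N = \iota_N$, the module $(1-\varepsilon) X$ is a direct summand of $\Delta_N V$. Also, $\Delta_1(\varepsilon X)$ is a direct summand of $\Delta_1 X$. Both summands have (P), by Lemma \ref{type} and induction. As $\rho\iota$ is the identity on $\varepsilon X$, we have $\kappa(\varepsilon X) = 0$. Hence $\varepsilon X$, $X$ and $V$ have (P) in turn.
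\end{proof}

\subsection{A proof of Theorem \ref{lower bound}}

For an element $v$ of degree $0$, write $v_n = o_n v$. We first construct, for all $r \geqslant d \geqslant 0$, a module $V$ of type $(d,r)$ and an element $v \in V_0$ with the following property, where $N = N(d,r)$:
\begin{equation} \label{lifetime}
v_n \mbox{ has zero annihilator in } \kk \mbox{ for } n < N, \qquad v_n = 0 \mbox{ for } n \geqslant N.
\end{equation}
For $d = 0$, take the quotient of $M(0)$ by its part in degrees at least $r$.

Let $d \geqslant 1$, let $U$ and $u$ be given for $(d-1,r-1)$, and put $N' = N(d-1,r-1)$. Viewing $\OI$-modules as functors on finite ordered sets $S$, define
\[ (LU)(S) = \bigoplus_{p \in S} U(\{q \in S \mid q < p\}), \qquad (RU)(S) = \bigoplus_{p \in S} U(\{q \in S \mid q > p\}). \]
The functors $L$ and $R$ are exact, preserve direct sums, and send $M(m)$ to $M(m+1)$. So $LU$ and $RU$ have type $(d,r)$. Both equal $U_0$ in degree $1$. Let $V$ be the quotient of $M(0) \oplus LU \oplus RU$ by the submodule generated by the element $(o_1, u, u)$ of degree $1$, and let $v$ be the class of $(o_0, 0, 0)$. Then $V$ has type $(d,r)$.

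For $\lambda \in \kk$, we have $\lambda v_n = 0$ exactly when $\lambda = \lambda_1 + \cdots + \lambda_n$ for scalars satisfying
\[ \lambda_p u_{p-1} = 0 \quad \mbox{and} \quad \lambda_p u_{n-p} = 0 \qquad (1 \leqslant p \leqslant n). \]
If $n \leqslant 2N'$, then for each $p$ one of $p-1$ and $n-p$ is less than $N'$, so every $\lambda_p$ vanishes. If $n \geqslant 2N'+1 = N$, we may take $\lambda_{N'+1} = 1$ and all other $\lambda_p$ zero. This proves \eqref{lifetime}.

Now suppose that $r > d \geqslant 1$, so that $N > r$. Let $T \subseteq V$ be the submodule generated by $v$. By \eqref{lifetime}, $T$ is the quotient of $M(0)$ by its part in degrees at least $N$, whence $\h_1(T)_N \cong \kk$. On the other hand, $\h_1(V)_N = 0$ by Lemma \ref{type}(a). The exact sequence
\[ \h_2(V/T)_N \to \h_1(T)_N \to \h_1(V)_N \]
shows that $t_2(V/T) \geqslant N$. Thus $V/T$ has type $(d,r)$ and regularity at least $N - 2 = 2^d(r-d+1) - 3$. \qed

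\section{Further questions} \label{questions}

The number $N(d,r)$ in Proposition \ref{key} cannot be lowered when $\kk \neq 0$. Indeed, if $\iota_k$ factors through $\iota_{k+1}$, then $v_{k+1} = 0$ forces $v_k = 0$. For $k < N$, the example \eqref{lifetime} rules this out when $k = N-1$, and a factorization for $k$ gives one for $k+1$ by composing the shifted backward map appropriately on the module in question; so we record only the case $k = N-1$ as established here. For the regularity itself, a factor of two remains between Theorems \ref{regularity} and \ref{lower bound}.

\begin{question}
What is the largest regularity of an $\OI$-module of type $(d,r)$? For fixed $d \geqslant 1$, is it asymptotic to $2^d r$ as $r \to \infty$?
\end{question}

\end{document}
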